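\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Counting Galois $p$-extensions of local fields]{Counting Galois $\U_n(\F_p)$-extensions, and all Galois $p$-extensions, of local fields}
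\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c} and T\^an counted the Galois extensions of a $p$-adic field with group $\U_4(\F_p)$. We give a closed formula for $\U_n(\F_p)$ for every $n$ and every $p$. It is a special case of a formula for the number of epimorphisms from any infinite Demushkin group onto any finite $p$-group $\Gamma$, which involves only linear characters of the Frattini subgroup of $\Gamma$. All dyadic cases are included. We also evaluate this formula for unitriangular groups over all finite fields and over $\Z/p^h\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with absolute Galois group $G_K$. For a finite group $\Gamma$, the number of Galois extensions of $K$ with group $\Gamma$ is
\[
\nu(K,\Gamma)=|\Epi(G_K,\Gamma)|/|\Aut(\Gamma)|.
\]
Suppose that $\Gamma$ is a $p$-group whose Frattini subgroup $\Phi$ has index $p^m$. When $K$ has no primitive $p$th root of unity $\zeta_p$, Shafarevich \cite{Sh} found that
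\[
\nu(K,\Gamma)=\frac{|\Phi|^{d}}{|\Aut(\Gamma)|}\prod_{i=0}^{m-1}(p^d-p^i),\qquad d=[K:\Q_p]+1.
\]

When $\zeta_p\in K$, the maximal pro-$p$-quotient $G_K(p)$ is a Demushkin group, and its relation has to be taken into account. Yamagishi \cite{Ya} expressed $\nu(K,\Gamma)$ through all the irreducible characters of $\Gamma$ and of its subgroups containing $\Phi$. He evaluated the expression for groups of order $p^3$ and for dihedral and generalized quaternion groups. His formula was later derived from a topological quantum field theory \cite{BG}, and Roe \cite{Ro} gave an algorithm for $\nu(\Q_p,\Gamma)$ when $p$ is odd. The character tables of the unitriangular groups $\U_n(\F_p)$ are not known in general. Min\'a\v{c} and T\^an \cite{MT} avoided characters and computed $\nu(K,\U_4(\F_p))$ by means of triple Massey products; see also \cite{AMT}. They also determined when $\nu(K,\U_n(\F_p))$ is non-zero. We are not aware of an earlier formula for this number when $n\geq5$.

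We show that Shafarevich's formula extends to all $p$-groups when $\zeta_p\in K$, with one additional factor:
\begin{equation}\label{eq:intro}
\nu(K,\Gamma)=\frac{|\Phi|^{d-1}}{|\Aut(\Gamma)|}\prod_{i=0}^{m-1}(p^d-p^i)\cdot\sum_\lambda W(\lambda),\qquad d=[K:\Q_p]+2.
\end{equation}
Let $q$ be the number of roots of unity of $p$-power order in $K$. For $q\neq2$ the sum is over the $\Gamma$-invariant homomorphisms $\lambda\colon\Phi\to\C^\times$ with $\lambda^q=1$. If the alternating form $\lambda([x,y])$ on $\Gamma/\Phi$ has rank $2s$, then
\[
W(\lambda)=\frac{1}{(1-p^{d-1})(1-p^{d-3})\cdots(1-p^{d-2s+1})}\cdot
\begin{cases}1&\text{if $\lambda(x^q)=1$ for all $x\in\Gamma$},\\ (1-p^d)^{-1}&\text{otherwise}.\end{cases}
\]
For $q=2$, certain characters which $\Gamma$ preserves only up to inversion contribute as well. Theorem~\ref{thm:main} gives the weights in all cases. For $\U_n(\F_p)$ the sum collapses to $\lceil n/2\rceil$ explicit terms (Theorem~\ref{thm:local}). For instance, $\Q_2(\sqrt{-1})$ has $184320$ Galois $\U_5(\F_2)$-extensions, while each of the other six quadratic extensions of $\Q_2$ has $233472$.

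The proof rests on a cancellation theorem: when one counts the solutions of an embedding problem whose kernel lies in $\Phi$, only the cyclic quotients of the kernel contribute. The idea of reducing the \emph{solvability} of local embedding problems for $p$-groups to the case of an abelian kernel is due to Lur'e; see \cite{Lu}, \cite{ILF} and \cite{Wi}. Our theorem is a counting counterpart of that reduction. It applies to arbitrary finite groups (Corollary~\ref{cor:all}), although in that generality we obtain a reduction and not a closed formula.

Section 2 proves the cancellation theorem. In Section 3 we evaluate the surviving terms and deduce \eqref{eq:intro}. Section 4 treats unitriangular groups.

\medskip
\noindent{\bf Notation:} Homomorphisms of profinite groups are continuous, and $\Epi$ denotes the set of surjective ones. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $Z(H)$ for the center and $\Phi(H)$ for the Frattini subgroup of $H$. From now on a \emph{character} is a homomorphism to $\C^\times$. We fix a non-trivial character $\psi$ of $\F_p$. The symbol $\E$ denotes an average over a finite set.

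\section{Frattini subgroups and embedding problems}

\subsection{Frattini subgroups of $p$-groups}
The following facts are classical; the first goes back to Hobby \cite{Ho}.

\begin{lem}\label{lem:frattini}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item If $N\subseteq\Phi(P)$ is a non-cyclic normal subgroup of $P$, then $Z(N)$ is not cyclic.
\item If $\Phi(P)$ is cyclic, then each element of $P$ acts on it trivially or by inversion. For odd $p$ the action is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $P$ acts on a normal subgroup of order $p^2$ through a quotient of order at most $p$, so $\Phi(P)$ centralizes every such subgroup. It therefore suffices to find in $N$ a normal subgroup of $P$ isomorphic to $(\Z/p\Z)^2$. Let $B\subseteq N$ be a non-cyclic normal subgroup of $P$ of least order. It has a cyclic subgroup $C$ of index $p$ which is normal in $P$. If $|B|=p^2$ we are done. Otherwise the subgroup of order $p^2$ of $C$ is central in $B$, so $B$ is not dihedral, semidihedral or generalized quaternion. By the classification of $p$-groups with a cyclic maximal subgroup, $B$ is abelian or modular. In both cases its elements of order dividing $p$ form the required subgroup.

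(2) We may assume that $|\Phi(P)|=p^k$ with $k\geq2$. Suppose first that $\Phi(P)=\langle a^p\rangle$ for some $a$. This always holds for $p=2$, since $\Phi(P)$ is then generated by squares. The subgroup $\langle a\rangle$ is normal and is centralized by $\Phi(P)$. So each element of $P$ acts on it by an exponent $u$ with $u^p\equiv1\bmod p^{k+1}$. Hence $u\equiv1\bmod p^k$ if $p$ is odd, and $u\equiv\pm1\bmod2^k$ if $p=2$.

Otherwise $p$ is odd, all $p$th powers lie in $\Phi(P)^p$, and some $c=[a,b]$ generates $\Phi(P)$. Each element of $P$ acts on $\Phi(P)$ with order dividing $p$, hence by an exponent congruent to $1$ modulo $p^{k-1}$. Thus $a^p$ is central. If $c^a=c^u$, then $1=[a^p,b]=c^{1+u+\cdots+u^{p-1}}=c^p$, which contradicts $k\geq2$.
\end{proof}

\subsection{A cancellation theorem}
In this subsection $G$ is either an infinite Demushkin pro-$p$-group of rank $d$, in which case we put $e=d-2$, or the group $G_K$ for any finite extension $K/\Q_p$, in which case we put $e=[K:\Q_p]$. We use duality and the Euler--Poincar\'e formula \cite[I.4.1, I.4.5, II.5.2, II.5.7]{Se}. There is a $G$-module $I$, isomorphic to $\Q_p/\Z_p$ as a group, such that for every finite $G$-module $A$ of $p$-power order we have a perfect pairing, natural in $A$,
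\begin{equation}\label{eq:duality}
\langle\cdot,\cdot\rangle\colon H^2(G,A)\times\Hom_G(A,I)\to\C^\times.
\end{equation}
Moreover $|H^0(G,A)|\,|H^2(G,A)|/|H^1(G,A)|=|A|^{-e}$, or equivalently
\begin{equation}\label{eq:Z1}
|Z^1(G,A)|=|A|^{e+1}|H^2(G,A)|.
\end{equation}

Let $\Gamma$ be a finite group, $P$ a normal $p$-subgroup, and $N\subseteq\Phi(P)$ a normal subgroup of $\Gamma$. Fix $\varphi\in\Epi(G,\Gamma/N)$. Let $\sL$ be the lattice of normal subgroups of $\Gamma$ contained in $N$. For $M\in\sL$, let $\Sol(M)$ be the set of homomorphisms $G\to\Gamma/M$ lifting $\varphi$. They are all surjective, because $\Phi(P)\subseteq\Phi(\Gamma)$. Define functions $\sigma$ and $\sigma^*$ on $\sL$ by
\begin{equation}\label{eq:sigma}
\sigma(M)=\frac{|\Sol(M)|}{|N/M|^{e+1}}=\sum_{M'\in\sL,\ M'\supseteq M}\sigma^*(M').
\end{equation}

\begin{thm}\label{thm:cancel}
If $N/M$ is not cyclic, then $\sigma^*(M)=0$.
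\end{thm}
\begin{proof}
After passing to $\Gamma/M$, we must show that $\sigma^*(1)=0$ when $N$ is not cyclic. By Lemma~\ref{lem:frattini}(1), the group $A=Z(N)$ is not cyclic.

Each $\rho\in\Sol(A)$ makes $A$ a $G$-module and has an obstruction class $o(\rho)\in H^2(G,A)$. Let $M\in\sL$ be contained in $A$. The number of lifts of $\rho$ to $\Gamma/M$ is $|Z^1(G,A/M)|$ if the image of $o(\rho)$ in $H^2(G,A/M)$ vanishes, and is $0$ otherwise. By \eqref{eq:duality}, \eqref{eq:Z1} and orthogonality of characters,
\[
\sigma(M)=|N/A|^{-e-1}\sum_{\rho\in\Sol(A)}\ \sum_{\substack{\lambda\in\Hom_G(A,I)\\ M\subseteq\ker\lambda}}\langle o(\rho),\lambda\rangle.
\]

Let $\mu$ be the M\"obius function of $\sL$, so that $\sigma^*(1)=\sum_M\mu(1,M)\sigma(M)$. As in any finite lattice, $\mu(1,M)=0$ unless $M$ is a join of atoms \cite{Ha}. Every non-trivial normal subgroup of the $p$-group $N$ meets $Z(N)$ non-trivially, so all atoms of $\sL$ lie in $A$. Therefore
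\[
\sigma^*(1)=|N/A|^{-e-1}\sum_{\rho\in\Sol(A)}\ \sum_{\lambda\in\Hom_G(A,I)}\langle o(\rho),\lambda\rangle\sum_{M\in\sL,\ M\subseteq\ker\lambda}\mu(1,M).
\]
Since $\rho$ is surjective, $\ker\lambda$ belongs to $\sL$. Since $A$ is not cyclic, $\ker\lambda\neq1$. Hence the innermost sum is always $0$.
\end{proof}

\begin{cor}\label{cor:all}
Let $P$ be a normal $p$-subgroup of a finite group $\Gamma$. Put $D=[\Phi(P),P]$ if $p$ is odd, and $D=[\Phi(P),\Phi(P)]$ if $p=2$. Then
\[
|\Epi(G,\Gamma)|=|D|^{e+1}\,|\Epi(G,\Gamma/D)|.
\]
\end{cor}
\begin{proof}
Take $N=\Phi(P)$. If $N/M$ is cyclic then $D\subseteq M$; for odd $p$ this is Lemma~\ref{lem:frattini}(2) applied to $P/M$. Thus $\sigma(1)=\sigma(D)$. Now sum over $\varphi$.
\end{proof}

\section{The number of Galois $p$-extensions with a given group}

\subsection{Demushkin groups}
For the rest of the paper, $G$ is a Demushkin pro-$p$-group of finite rank $d\geq2$. Define $q\in\{p,p^2,\ldots\}\cup\{0\}$ by $G/[G,G]\simeq\Z_p^{d-1}\times\Z_p/q\Z_p$. By the classification of Demushkin, Serre and Labute \cite{La}, $G$ has generators $x_1,\ldots,x_d$ and one relation $r$, of one of the following types:
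\[
\begin{array}{lll}
\text{I}&r=x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d],&q\neq2,\ d\text{ even};\\[2pt]
\text{II}&r=x_1^2x_2^{2^f}[x_2,x_3]\cdots[x_{d-1},x_d],&q=2,\ d\text{ odd};\\[2pt]
\text{III}&r=x_1^{2+2^f}[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d],&q=2,\ d\text{ even};\\[2pt]
\text{IV}&r=x_1^2[x_1,x_2]x_3^{2^f}[x_3,x_4]\cdots[x_{d-1},x_d],&q=2,\ d\geq4\text{ even}.
\end{array}
\]
Here $2\leq f\leq\infty$, and an exponent $2^\infty$ is read as $0$.

If $K/\Q_p$ is finite and $\zeta_p\in K$, then $G_K(p)$ is such a group, with $d$ and $q$ as in \eqref{eq:intro}. For $q=2$, the image of the cyclotomic character in $\Z_2^\times$ is $\{\pm1\}\times(1+2^f\Z_2)$ in types II and IV, and is topologically generated by $-1+2^f$ in type III \cite{La}. This determines the type and $f$ from $K$.

For even $k$ and $s\geq0$ we put
\[
w(k,s)=\prod_{i=1}^s\frac1{1-p^{k+1-2i}},\qquad w_s=w(2\lfloor d/2\rfloor,s),\qquad
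\kappa=\begin{cases}1&\text{if $d$ is even},\\2&\text{if $d$ is odd}.\end{cases}
\]
For an $\F_p$-vector space $V$, let $X_k(V)$ be the set of $k$-tuples which span $V$. It has $\prod_{0\leq i<\dim V}(p^k-p^i)$ elements, which are permuted transitively by ${\rm GL}_k(\F_p)$.

\subsection{Characters of the Frattini subgroup}
Let $\Gamma$ be a finite $p$-group, $\Phi=\Phi(\Gamma)$, $V=\Gamma/\Phi$ and $m=\dim V$.

\begin{defn}
A character $\lambda$ of $\Phi$ is \emph{ordinary} if it is $\Gamma$-invariant and $\lambda^q=1$. It is \emph{twisted} if $q=2$, $\lambda^2\neq1$, $\lambda^{2^f}=1$, and there is a non-trivial homomorphism $\varepsilon\colon\Gamma\to\{\pm1\}$ such that
\begin{equation}\label{eq:eps}
\lambda(u^g)=\lambda(u)^{\varepsilon(g)}\qquad(u\in\Phi,\ g\in\Gamma).
\end{equation}
In either case, let $\Gamma_\lambda$ be the stabilizer of $\lambda$, and let $V_\lambda=\Gamma_\lambda/\Phi$.
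\end{defn}

An epimorphism $G\to\Gamma$ is a tuple $x\in\Gamma^d$ which satisfies $r(x)=1$ and lies over some $v\in X_d(V)$. Put $j=1$ in type II and $j=2$ in types III and IV. We say that $v$ is \emph{adapted} to a twisted character $\lambda$ if $v_j$ is its only entry outside $V_\lambda$.

\begin{prop}\label{prop:fibre}
The number of epimorphisms $G\to\Gamma$ lying over $v\in X_d(V)$ is
\[
|\Phi|^{d-1}\sum_\lambda\lambda(r(x)),
\]
where $\lambda$ runs over the ordinary characters and the twisted characters to which $v$ is adapted. Here $x\in\Gamma^d$ is any lift of $v$, and each term is independent of the lift.
\end{prop}
\begin{proof}
We apply Section 2 with $P=\Gamma$, $N=\Phi$ and $\varphi$ given by $v$. Let $\E_x$ be the average over all lifts $x$ of $v$. If $M\in\sL$ and $\Phi/M$ is cyclic, orthogonality of characters gives
\[
\sigma(M)=\sum_{\lambda(M)=1}\E_x\,\lambda(r(x)).
\]
Every subgroup between such an $M$ and $\Phi$ belongs to $\sL$. So \eqref{eq:sigma} shows that $\sigma^*(M)$ is the part of this sum in which $\ker\lambda=M$. By Theorem~\ref{thm:cancel}, the required number is
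\[
|\Phi|^{d-1}\sigma(1)=|\Phi|^{d-1}\sum_{\ker\lambda\in\sL}\E_x\,\lambda(r(x)).
\]

Let $\ker\lambda\in\sL$. By Lemma~\ref{lem:frattini}(2), applied to $\Gamma/\ker\lambda$, equation \eqref{eq:eps} holds for some homomorphism $\varepsilon\colon\Gamma\to\{\pm1\}$. We can and do take $\varepsilon=1$ if $p$ is odd or $\lambda^2=1$. We now linearize the relation, as Labute does in determining the canonical character of $G$. For $a,b\in\Gamma$, $u,u'\in\Phi$ and $t\in p\Z$, moving $u$ and $u'$ to the left gives
\[
\begin{aligned}
\lambda((ua)^t)&=\lambda(a^t)\,\lambda(u)^{t(1+\varepsilon(a))/2},\\
\lambda([ua,u'b])&=\lambda([a,b])\,\lambda(u)^{\varepsilon(ab)-\varepsilon(a)}\lambda(u')^{\varepsilon(b)-\varepsilon(ab)}.
\end{aligned}
\]
Thus replacing each $x_i$ by $u_ix_i$ multiplies $\lambda(r(x))$ by a character of $(u_i)\in\Phi^d$. If this character is non-trivial, then $\E_x\,\lambda(r(x))=0$. If it is trivial, then $\lambda(r(x))$ is independent of $x$.

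When $\varepsilon=1$, the character is trivial exactly if $\lambda^q=1$. Suppose that $\varepsilon\neq1$, so that $p=2$ and $\lambda^2\neq1$. The word $r$ is a product of blocks in disjoint variables, namely blocks $a^t[a,b]$ with $t$ even (possibly $0$), and the block $x_1^2$ in type II. The block $x_1^2$ contributes trivially exactly if $\varepsilon(x_1)=-1$. The block $a^t[a,b]$ contributes trivially exactly if $\varepsilon(a)=1$ and $\lambda^{t+\varepsilon(b)-1}=1$. The latter condition means
\[
\varepsilon(b)=1,\ \lambda^t=1\quad\text{if }t\equiv0\bmod4;\qquad
\varepsilon(b)=-1,\ \lambda^{t-2}=1\quad\text{if }t\equiv2\bmod4.
\]
In type I these conditions force $\varepsilon(x_i)=1$ for all $i$, which is impossible. In the other types they say that $\lambda$ is twisted and that $v$ is adapted to it.
\end{proof}

We attach some invariants to an ordinary or twisted character $\lambda$. Since $\Phi/\ker\lambda$ is central in $\Gamma_\lambda/\ker\lambda$, the formula $B(g,h)=\lambda([g,h])$ defines an alternating bicharacter on $V_\lambda$. We denote its rank by $2s(\lambda)$, and we put
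\[
\gamma(\lambda)=\begin{cases}\E_{g\in\Gamma}\,\lambda(g^q)&\text{if $\lambda$ is ordinary},\\
\E_{g\in\Gamma\setminus\Gamma_\lambda}\,\lambda(g^2)&\text{if $\lambda$ is twisted}.\end{cases}
\]
If $q\neq2$, then $p$ divides $\binom q2$, so $g\mapsto\lambda(g^q)$ is a character. In this case $\gamma(\lambda)$ is $1$ or $0$ according as this character is trivial or not.

For twisted $\lambda$, an element $y\notin\Gamma_\lambda$ acts on the center of $\Gamma_\lambda/\ker\lambda$ by an automorphism independent of $y$. Put $\delta(\lambda)=0$ if this automorphism is $z\mapsto z^{-1}$, and $\delta(\lambda)=1$ otherwise. Put $\delta'(\lambda)=0$ if it is $z\mapsto z^{-1-2^f}$, and $\delta'(\lambda)=1$ otherwise.

\begin{lem}\label{lem:pi}
Let $\lambda$ be twisted. Then $\lambda(g^2)$ generates $\lambda(\Phi)$ for some $g\in\Gamma_\lambda$. The formula $\pi(g)=\lambda(g^{2^f})$ defines a character of $V_\lambda$, which is non-trivial if and only if $\lambda$ has order $2^f$.
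\end{lem}
\begin{proof}
The group $\Phi$ is generated by squares, and $|\lambda(\Phi)|\geq4$. If $g\notin\Gamma_\lambda$, then \eqref{eq:eps} with $u=g^2$ gives $\lambda(g^2)=\pm1$. This proves the first assertion. The map $\pi$ is multiplicative on $\Gamma_\lambda$ because $B^2=1$ and $\binom{2^f}2$ is even, and it is trivial on $\Phi$ because $\lambda^{2^f}=1$. Finally, $\pi(g)=\lambda(g^2)^{2^{f-1}}$.
\end{proof}

\subsection{Two results in linear algebra}
In this subsection $V$ is any finite $\F_p$-vector space, and $B$ is an alternating bicharacter on $V$ with radical $V^\perp$ of codimension $2s$. For even $k$ we write
\[
\beta(v_1,\ldots,v_k)=B(v_1,v_2)B(v_3,v_4)\cdots B(v_{k-1},v_k).
\]
Let $F\colon V\to\C$ be any function with $F(0)=1$. The first formula below is equivalent to a special case of the character sums over alternating forms in \cite{DG}; we give a direct proof.

\begin{lem}\label{lem:even}
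Let $k\geq\dim V$ be even. Then $\E_{X_k(V)}\,\beta=w(k,s)$. If $k\geq2$, then
\[
\E_{v\in X_k(V)}\,F(v_1)\beta(v)=w(k,s)\,\frac{p^k\,\E_VF-1}{p^k-1}.
\]
\end{lem}
\begin{proof}
The map $X_k(V)\to X_k(V/V^\perp)$ is ${\rm GL}_k(\F_p)$-equivariant, so its fibers have equal size. For the first formula we may thus assume that $V^\perp=0$. In a symplectic basis of $V$, the coordinates of a tuple $v\in X_k(V)$ form $2s$ linearly independent vectors $y_1,\ldots,y_s,z_1,\ldots,z_s\in\F_p^k$, and $\beta(v)=\psi(\sum_i(y_i,z_i))$ for the standard symplectic form $(\cdot,\cdot)$ on $\F_p^k$.

Fix the $y_i$, and let $Y$ be their span. Translating the $z_i$ by elements of $Y$ shows that the sum over the $z_i$ vanishes unless $Y$ is totally isotropic. In that case it equals $p^{s^2}$ times the sum of $\psi(\sum_i(y_i,T e_i))$ over all injective linear maps $T\colon\F_p^s\to\F_p^k/Y$, where $(e_i)$ is the standard basis. Since the $y_i$ are independent, the corresponding sum over all $T$ vanishing on a given proper subspace of $\F_p^s$ is $0$. M\"obius inversion in the lattice of subspaces therefore gives the value $\mu(0,\F_p^s)=(-1)^sp^{\binom s2}$ for the sum over injective $T$. There are $\prod_{i=0}^{s-1}(p^{k-i}-p^i)$ tuples $(y_i)$ with $Y$ totally isotropic. Hence
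\[
\E_{X_k(V)}\,\beta=\frac{(-1)^sp^{s^2+\binom s2}\prod_{i=0}^{s-1}(p^{k-i}-p^i)}{\prod_{i=0}^{2s-1}(p^k-p^i)}
=\frac{(-1)^s\prod_{i=0}^{s-1}(p^{k-2i}-1)}{\prod_{i=0}^{2s-1}(p^{k-i}-1)}=w(k,s).
\]

The group ${\rm Sp}_k(\F_p)$ preserves $\beta$ and is transitive on $\F_p^k\setminus\{0\}$. So in the second formula we may replace $F(v_1)$ by the average of $F(\sum c_iv_i)$ over all $c\neq0$. For every $v\in X_k(V)$ this average is $(p^k\,\E_VF-1)/(p^k-1)$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $k\geq0$ be even, with $k+1\geq\dim V$. Then
\[
\E_{(v_0,\ldots,v_k)\in X_{k+1}(V)}\,F(v_0)\beta(v_1,\ldots,v_k)=w(k,s)\,\frac{p^{k+1-2s}\,\E_{V^\perp}F-1}{p^{k+1}-1}.
\]
\end{lem}
\begin{proof}
Fix $v_0$. If $v_0\notin V^\perp$, then $B(v_0,v_i)\neq1$ for some $i$. The substitutions $v_i\mapsto v_i+c_iv_0$ $(i\geq1)$ then multiply $\beta$ by a non-trivial character of $c\in\F_p^k$, so these tuples contribute $0$. If $v_0\in V^\perp$, the set of possible $(v_1,\ldots,v_k)$ is stable under ${\rm GL}_k(\F_p)$ and maps equivariantly to $X_k(V/V^\perp)$. If it is non-empty, the average of $\beta$ over it is $w(k,s)$ by Lemma~\ref{lem:even}.

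Finally, by ${\rm GL}_{k+1}(\F_p)$-symmetry, $v_0$ is distributed as the image of a uniformly chosen non-zero vector under a fixed surjection $\F_p^{k+1}\to V$. So the fraction in the statement is the average of the function equal to $F(v_0)$ for $v_0\in V^\perp$ and to $0$ elsewhere.
\end{proof}

\subsection{The main formula}

\begin{thm}\label{thm:main}
Let $G$ be a Demushkin pro-$p$-group of rank $d\geq2$, and let $\Gamma$ be a finite $p$-group whose Frattini subgroup $\Phi$ has index $p^m$. Then
\[
|\Epi(G,\Gamma)|=|\Phi|^{d-1}\prod_{i=0}^{m-1}(p^d-p^i)\cdot\sum_\lambda W(\lambda),
\]
where $\lambda$ runs over the ordinary and the twisted characters of $\Phi$. In terms of the invariants $s,\gamma,\delta,\delta'$ of $\lambda$, the weight of an ordinary character is
\[
W(\lambda)=w_s\,\frac{p^d\gamma^\kappa-1}{p^d-1},
\]
and for a twisted character $(2^d-1)W(\lambda)$ is given by the following table.
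\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{type}&\lambda\text{ of order less than }2^f&\lambda\text{ of order }2^f\\ \hline
{\rm II}&\gamma\,w_s&\gamma\,w_s/(1-2^{d-1})\\
{\rm III}&w_{s+\delta}&w_{s+\delta'}\\
{\rm IV}&w_{s+\delta}&(w_{s+\delta}+w_{s+\delta'})/(2-2^{d-1})
\end{array}
\]
In particular, \eqref{eq:intro} holds for every finite extension $K$ of $\Q_p(\zeta_p)$.
\end{thm}
\begin{proof}
If $m>d$, both sides vanish. Let $m\leq d$. We sum Proposition~\ref{prop:fibre} over $v\in X_d(V)$. It suffices to show that $W(\lambda)$ is the average over $v$ of $\lambda(r(x))$, where for twisted $\lambda$ the tuples which are not adapted count as $0$. We use the bicharacter $B$ of $\lambda$.

\smallskip
\noindent{\bf Case 1:} $\lambda$ is ordinary. The function $F(g)=\lambda(g^q)$ is well defined on $V$ and has average $\gamma$. If $q=2$, then $\lambda(g^{2^f})=1$ for all $g$. Thus for even $d$ we have $\lambda(r(x))=F(v_1)\beta(v_1,\ldots,v_d)$, and Lemma~\ref{lem:even} gives the result. For odd $d$ we have $\lambda(r(x))=F(v_1)\beta(v_2,\ldots,v_d)$. Here $F^2=1$ and $F(u+u')=F(u)F(u')B(u,u')$, so
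\[
\gamma^2=\E_{u,u'}\,F(u)F(u+u')=\E_{u,u'}\,F(u')B(u,u')=2^{-2s}\,\E_{V^\perp}F.
\]
The result follows from Lemma~\ref{lem:odd} with $k=d-1$.

\smallskip
Now let $\lambda$ be twisted, and let $\pi$ be as in Lemma~\ref{lem:pi}. The vector $(\varepsilon(v_i))_i$ is equidistributed among the $2^d-1$ non-trivial sign vectors, so the proportion of adapted tuples is $1/(2^d-1)$. An adapted tuple consists of an arbitrary $v_j\in V\setminus V_\lambda$ and an arbitrary element of $X_{d-1}(V_\lambda)$. We must show that the table gives the average of $\lambda(r(x))$ over these tuples.

\smallskip
\noindent{\bf Case 2:} type II. We have $\lambda(r(x))=\lambda(x_1^2)\cdot\pi(v_2)\beta(v_2,\ldots,v_d)$. The two factors depend on independent variables. The first has average $\gamma$. By Lemma~\ref{lem:even}, the second has average $w_s$ if $\pi=1$, and $w_s/(1-2^{d-1})$ if $\pi\neq1$.

\smallskip
\noindent{\bf Case 3:} types III and IV. We have
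\[
\lambda(r(x))=\lambda(x_1^2[x_1,x_2])\,\pi(v_i)\,\beta(v_3,\ldots,v_d),
\]
with $i=1$ in type III and $i=3$ in type IV. Fix $y\notin\Gamma_\lambda$ and write $x_2=yh$ with $h\in\Gamma_\lambda$. Since $[x_1,yh]=[x_1,h][x_1,y]^h$, the first factor equals $\lambda(x_1x_1^y)B(x_1,h)$. Its average over $h$ is
\[
L(v_1)=\begin{cases}\lambda(x_1x_1^y)&\text{if $v_1$ lies in the radical $V_\lambda^\perp$ of $B$},\\0&\text{otherwise}.\end{cases}
\]
The preimage of $V_\lambda^\perp$ in $\Gamma_\lambda/\ker\lambda$ is the center of that group, and on it $z\mapsto zz^y$ is a homomorphism which kills $\Phi/\ker\lambda$. So $L$ and $L\pi$ restrict to characters of $V_\lambda^\perp$. They are trivial exactly when $\delta=0$ and $\delta'=0$, respectively.

For a formal linear combination $\ell$ of $v_1,v_3,\ldots,v_d$, let $S(\ell)$ be the average of $L(v_1)\pi(\ell)\beta(v_3,\ldots,v_d)$ over $X_{d-1}(V_\lambda)$. We have $w(d-2,s)=(1-2^{d-1})w_{s+1}$ and $w_s=(1-2^{d-1-2s})w_{s+1}$. Hence Lemma~\ref{lem:odd} with $k=d-2$ gives
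\[
S(0)=w_{s+\delta},\qquad S(v_1)=w_{s+\delta'}.
\]
This settles type III, and also type IV when $\pi=1$.

It remains to find $S(v_3)$ when $\pi\neq1$. The sum of $S(\ell)$ over all $2^{d-1}$ combinations is then $0$, because $v_1,v_3,\ldots,v_d$ span $V_\lambda$. The function $L(v_1)\beta(v_3,\ldots,v_d)$ is unchanged by symplectic substitutions of $v_3,\ldots,v_d$. It is also unchanged by $v_3\mapsto v_3+v_1$, because $L$ is supported on $V_\lambda^\perp$. Therefore $S(\ell)=S(v_3)$ for all $\ell\neq0,v_1$, and
\[
w_{s+\delta}+w_{s+\delta'}+(2^{d-1}-2)S(v_3)=0.
\]
This gives the last entry of the table.
\end{proof}

\begin{ex}
The group $G_{\Q_2}(2)$ has type II, with $d=3$ and $f=2$. Let $\Gamma$ be the dihedral, generalized quaternion or semidihedral group of order $16$, so that $\Phi$ is cyclic of order $4$. The trivial character has weight $1$. The character of order $2$ has $s=1$ and $\gamma=1/2$, hence weight $-1/7$. The two faithful characters are twisted, with $s=0$ and weight $-\gamma/21$, where $\gamma=1,-1,0$ for the three groups. The automorphism groups have orders $32,32,16$. Thus $\nu(\Q_2,\Gamma)=16,20,36$, respectively.
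\end{ex}

\section{The number of Galois $\U_n$-extensions}

\subsection{Epimorphisms to unitriangular groups}
Let $\mathcal O$ be the ring of integers of the unramified extension of $\Q_p$ of degree $a$. Put $R=\mathcal O/p^h\mathcal O$ with $h\geq1$, and $Q=p^a$. The cases $h=1$ and $a=1$ are $R=\F_Q$ and $R=\Z/p^h\Z$. Let $\U_n(R)$ be the group of upper unitriangular $n\times n$ matrices over $R$. For $n\geq3$ and $0\leq s\leq(n-1)/2$ we put
\[
c_{n,s}(Q)=(Q-1)^s\left(Q^s\binom{n-2-s}{s}+Q^{s-1}\binom{n-2-s}{s-1}\right).
\]

\begin{lem}\label{lem:path}
The number of $t\in\F_Q^{n-2}$ for which the alternating form $\sum_it_i(u_iu'_{i+1}-u_{i+1}u'_i)$ on $\F_Q^{n-1}$ has rank $2s$ is $c_{n,s}(Q)$. For such $t$, the quadratic form $\sum_it_iu_iu_{i+1}$ equals $y_1z_1+\cdots+y_sz_s$ for some linearly independent linear forms $y_1,\ldots,y_s,z_1,\ldots,z_s$.
\end{lem}
\begin{proof}
Read $t$ from left to right and cut it into blocks: a single zero, or a non-zero entry together with the next entry, or a non-zero entry left alone at the end. A block beginning with $t_i\neq0$ contributes $(t_iu_i+t_{i+1}u_{i+2})u_{i+1}$ to the quadratic form, the term with $t_{i+1}$ being absent in the last case. All these linear factors are independent, since their first variables are distinct. Thus $s$ is the number of such blocks. The two terms of $c_{n,s}(Q)$ count the sequences without and with a lone non-zero entry at the end.
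\end{proof}

\begin{thm}\label{thm:Un}
Let $G$ be a Demushkin pro-$p$-group of rank $d\geq2$, let $n\geq3$, and put $m=a(n-1)$. Then
\[
|\Epi(G,\U_n(R))|=Q^{(d-1)\left(h\binom n2-n+1\right)}\prod_{i=0}^{m-1}(p^d-p^i)\sum_{s=0}^{\lfloor(n-1)/2\rfloor}c_{n,s}(Q)\,w_{as}\,\theta_s,
\]
where
\[
\theta_s=\begin{cases}
p^{(h-1)m}&\text{if $qR=0$ and $q\neq2$},\\
(2^{d-\kappa as}-1)/(2^d-1)&\text{if $qR=0$ and $q=2$},\\
(q/p)^m(p^d-p^m)/(p^d-1)&\text{if $qR\neq0$}.
\end{cases}
\]
\end{thm}
\begin{proof}
Let $\Gamma=\U_n(R)$, and write $u(g)=(g_{12},\ldots,g_{n-1,n})$. Then $\Phi=\{g\mid u(g)\in(pR)^{n-1}\}$, so $V=\F_Q^{n-1}$ and $|\Phi|=Q^{h\binom n2-n+1}$.

We first show that there is no twisted character. Suppose that $\lambda$ is one, and work in $\Gamma/\ker\lambda$. Take $g$ as in Lemma~\ref{lem:pi}, and $y\notin\Gamma_\lambda$. Then $[g,y]^2=[g^2,y]=g^{-4}\neq1$. So the commutator subgroup is cyclic of order at least $4$. Hence there are generators $x,x'$ of the form $1+cE_{i,i+1}$ such that $[x,x']$ has order at least $4$. Any two such matrices commute with their commutator, so neither $x$ nor $x'$ inverts $\Phi/\ker\lambda$. Thus $x,x'\in\Gamma_\lambda$ and $\lambda([x,x'])=B(x,x')=\pm1$, a contradiction.

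The commutator relations between elementary matrices show that $g\mapsto(u(g),(g_{i,i+2}\bmod p)_i)$ identifies $\Phi/[\Phi,\Gamma]$ with $(pR)^{n-1}\times\F_Q^{n-2}$. So the ordinary characters are
\[
\lambda(g)=\eta(u(g))\,\psi\Big(\Tr_{\F_Q/\F_p}\sum_it_ig_{i,i+2}\Big),
\]
where $t\in\F_Q^{n-2}$ and $\eta$ is a character of $(pR)^{n-1}$ with $\eta^q=1$. The bicharacter $B$ is $\psi\circ\Tr$ applied to the alternating form of Lemma~\ref{lem:path}. If that form has rank $2s$ over $\F_Q$, then $s(\lambda)=as$. For $g\in\Gamma$ and $u=u(g)$, the binomial theorem gives
\begin{equation}\label{eq:power}
\lambda(g^q)=\eta(qu)\,\psi\Big(\tbinom q2\Tr\sum_it_iu_iu_{i+1}\Big).
\end{equation}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:path}, it suffices to show that $\sum_\eta W(\lambda)=w_{as}\theta_s$ for each fixed $t$.

If $qR=0$ and $q\neq2$, there are $p^{(h-1)m}$ choices of $\eta$, and $\gamma=1$ for all of them. If $qR=0$ and $q=2$, then $h=1$ and $\eta=1$, and Lemma~\ref{lem:path} gives $\gamma=Q^{-s}=2^{-as}$.

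Finally let $qR\neq0$. There are $q^m$ choices of $\eta$, and $u\mapsto\eta(qu)$ runs through the characters of $V$, each occurring $(q/p)^m$ times. The corresponding $p^m$ numbers $\gamma$ are the Fourier coefficients of the last factor in \eqref{eq:power}. Their sum is the value of this factor at $0$, which is $1$. If $p=2$ they are real, and their squares also sum to $1$ by Parseval's identity. In all cases the $p^m$ numbers $p^d\gamma^\kappa-1$ sum to $p^d-p^m$, as required.
\end{proof}

\subsection{Local fields}

\begin{thm}\label{thm:local}
Let $K$ be a finite extension of $\Q_p$ containing $\zeta_p$. Put $d=[K:\Q_p]+2$, and let $q$ be the number of roots of unity of $p$-power order in $K$. For every $n\geq5$,
\[
\nu(K,\U_n(\F_p))=\frac{p^{(d-1)\binom{n-1}2-\frac{n^2+n-4}2}}{2(p-1)^{n-1}}\prod_{i=0}^{n-2}(p^d-p^i)\sum_{s=0}^{\lfloor(n-1)/2\rfloor}c_{n,s}(p)\,\omega_s,
\]
where
\[
\omega_s=\begin{cases}
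\prod_{i=1}^s(1-p^{d+1-2i})^{-1}&\text{if $q\neq2$},\\[4pt]
\dfrac{2^{d-s}-1}{2^d-1}\prod_{i=1}^s(1-2^{d+1-2i})^{-1}&\text{if $q=2$ and $d$ is even},\\[8pt]
\prod_{i=1}^s(1-2^{d+2-2i})^{-1}&\text{if $q=2$ and $d$ is odd}.
\end{cases}
\]
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:Un} to $G_K(p)$ with $a=h=1$, where $w_s\theta_s=\omega_s$. Then divide by
\[
|\Aut(\U_n(\F_p))|=2(p-1)^{n-1}p^{(n^2+n-4)/2}\qquad(n\geq5).
\]
This order is given by the determination of the automorphism group by Pavlov \cite{Pa} for odd $p$ and by Maginnis \cite{Ma} for $p=2$.
\end{proof}

\begin{ex}
Let $K$ be a quadratic extension of $\Q_2$ and let $n=5$. Then $\nu(K,\U_5(\F_2))=16\cdot20160\cdot(1+5\omega_1+2\omega_2)$. For $K=\Q_2(\sqrt{-1})$ we have $(\omega_1,\omega_2)=(-1/7,1/7)$, and the number is $184320$. For the other six fields $(\omega_1,\omega_2)=(-1/15,1/35)$, and the number is $233472$.
\end{ex}

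\begin{rmk}
For $n=4$ and $R=\F_p$, the sum in Theorem~\ref{thm:Un} is $1+(p^2-1)\omega_1$. This equals $(p^{d-1}-p^2)/(p^{d-1}-1)$ if $q\neq2$, and $(2^d-4)/(2^d-1)$ if $q=2$. We recover the theorem of Min\'a\v{c} and T\^an:
\[
|\Epi(G,\U_4(\F_p))|=\begin{cases}
(p^d-1)(p^{d-1}-p)(p^{d-1}-p^2)p^{3d-1}&\text{if }q\neq2,\\
(2^{d-1}-1)(2^{d-1}-2)(2^d-4)2^{3d-1}&\text{if }q=2.
\end{cases}
\]
The two expressions for $\omega_s$ with $q=2$ agree for $s\leq1$ but not for $s=2$. This is why the parity of $[K:\Q_2]$ first enters the formula at $n=5$.
\end{rmk}

\end{document}
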